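\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=black}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\divi}{div}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}

\newcommand{\x}{\mathscr}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rddown}[1]{\left\lfloor{#1}\right\rfloor}

\title[The Birkar-Chen theorem on the moduli part]
{A short proof of the Birkar-Chen theorem on the moduli part of the canonical bundle formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Birkar and Chen proved that the moduli divisor of a klt-trivial fibration becomes semi-ample
after adding an arbitrarily small multiple of one suitable effective divisor. We prove this by
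comparing Hilbert polynomials, starting from Koll\'ar's vanishing theorem and the finite
generation of klt canonical rings. The argument also tells how small the multiple has to be.

In addition, we give a direct proof of their application: semi-ampleness of the anticanonical
divisor passes to the image under a smooth morphism.
\end{abstract}

\maketitle

\section{Introduction}

\textbf{The moduli part.}
All varieties are defined over $\C$. Consider a \emph{klt-trivial fibration}: a projective klt
pair $(X,B)$ and a contraction $f\colon X\to Z$ onto a normal projective variety, with
$K_X+B\sim_\Q f^*L_Z$ for a $\Q$-Cartier $\Q$-divisor $L_Z$. Given a normal projective birational
model $\sigma\colon Y\to Z$, choose a normal projective birational model $\tau\colon X'\to X$ on
which $f$ induces a morphism $f'\colon X'\to Y$, and write $K_{X'}+B'=\tau^*(K_X+B)$. Following
Kawamata \cite{ka98}, the \emph{discriminant part} and the \emph{moduli part} are
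$$
B_Y=\sum_Q(1-t_Q)Q \qquad\mbox{and}\qquad M_Y=\sigma^*L_Z-K_Y-B_Y.
$$
Here $Q$ runs through the prime divisors of $Y$, and $t_Q$ is the largest $t$ for which
$(X',B'+tf'^*Q)$ is sub-lc over the generic point of $Q$. One has $\sigma_*B_Y=B_Z\ge 0$.

By Ambro \cite{am04}, \cite{am05}, we can take $Y$ to be an \emph{Ambro model}. In particular,
$(Y,B_Y)$ is log smooth, the coefficients of $B_Y$ are less than $1$, and $M_Y\sim_\Q g^*M_T$ for
a contraction $g\colon Y\to T$ and a nef and big $\Q$-divisor $M_T$. Fix a $\sigma$-exceptional
$\Q$-divisor $E\ge 0$ for which $\Delta_Y=B_Y+E$ is effective and $(Y,\Delta_Y)$ is klt.\\

\textbf{Results of this paper.}
Our aim is a simpler proof of the main theorem of Birkar and Chen \cite[Theorem 1.2]{bc}.
We obtain it in the following form.

\begin{thm}\label{t-main}
In the setting above, let $b\ge 0$ be rational and let $D_Y$ be a $\Q$-divisor with
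$$
0\le D_Y\sim_\Q K_Y+\Delta_Y+bM_Y.
$$
Then some resolution $\phi\colon W\to Y$ carries a $\Q$-divisor $G$ with these properties:

$\bullet$ $0\le G\le \phi^*D_Y$,

$\bullet$ $G+\alpha\phi^*M_Y$ is semi-ample for all $\alpha\gg 0$,

$\bullet$ $R(W,lG)=R(Y,lD_Y)$ for all sufficiently divisible $l>0$.
\end{thm}

Since $M_T$ is big, such $b$ and $D_Y$ exist exactly when $\kappa(K_Y+\Delta_Y/T)\ge 0$. In
\cite{bc} the divisor $D_Y$ is first moved in its $\Q$-linear equivalence class; here any $D_Y$
will do. Moreover, if $rM_T$ is Cartier, then $\alpha\ge r(\dim T+1)$ is large enough.

The proof in \cite{bc} passes to the base of a relative Iitaka fibration by the formula of
Fujino and Mori \cite{fm00}. It builds a big boundary there, runs a minimal model program,
controls the program by the bound on lengths of extremal rays \cite{ka91}, and carries the outcome
back to $Y$ with the negativity lemma. We perform none of these steps. Instead we look at the
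fixed part $F_t$ of $K_Y+\Delta_Y+tM_Y$ on a resolution of $Y$. The difficulty is to show that
$F_t$ is eventually independent of $t$. Say $M_T$ and $m(K_Y+\Delta_Y)$ are Cartier. Koll\'ar's
vanishing theorem shows that
$$
k\longmapsto h^0\big(Y,\,m(K_Y+\Delta_Y)+kg^*M_T\big)
$$
is a polynomial of degree at most $\dim T$ on each interval $(m-1)t<k\le mt$. For large $t$,
neighbouring intervals have more than $\dim T$ integers in common. So all these polynomials
coincide, and this forces $F_t$ to be constant.

The only result of minimal model theory that we quote is the finite generation of the canonical
ring of a single klt pair, which comes from \cite{bchm} and \cite{fm00}. It serves to define
$F_t$ for one $t$ at a time. An input of this strength cannot be avoided: when $f$ is the identity
and $T$ is a point, Theorem \ref{t-main} says that $R(Y,lD_Y)$ is the section ring of a semi-ample
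divisor, hence finitely generated.

Birkar and Chen applied their theorem to the conjecture of Fujino and Gongyo \cite{fg11} stated
next. In Section 4 we prove it without going through Theorem \ref{t-main}.

\begin{thm}[{\cite[Theorem 1.3]{bc}}]\label{t-FG}
Suppose that $X$ and $Z$ are smooth projective varieties and that $f\colon X\to Z$ is smooth and
surjective. Then semi-ampleness of $-K_X$ implies that of $-K_Z$.
\end{thm}

\textbf{Relevant results.}
Two recent developments offer other routes to Theorem \ref{t-main}. Both go through far deeper
theorems, and we use neither.\\

$\bullet$ Bakker, Filipazzi, Mauri and Tsimerman \cite{bfmt} proved that $M_Y$ itself is
semi-ample; Hu, Liu and Shen \cite{hls} gave another Hodge-theoretic proof. Granting this, one can
take $M_T$ ample and use the canonical model of $(Y,\Delta_Y)$ over $T$. This does not cover
Proposition \ref{p-aux} below, where $M_Y$ need not be semi-ample.

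$\bullet$ The existence of good minimal models has been announced by OpenAI, with a shorter
argument by Hu, Ji and Liu \cite{hjl}. Granting this, the program of \cite{bc} can be run directly
on $Y$.\\

Our techniques have well-known sources. Splitting off one copy of $K_Y+\Delta_Y$ from a multiple,
and resolving the base locus of the rest before applying a vanishing theorem, goes back to Viehweg
and Koll\'ar. The closest instance is the work of Popa and Schnell \cite{ps14}, where the divisor on
the base is ample and free. Determining a Hilbert polynomial from a few of its values is familiar
from the rationality theorem (see \cite{km98}) and from \cite{ko93}. What appears to be new is the
comparison along overlapping intervals in Step 3 of Section 3.

\section{Preliminaries}

\textbf{Pairs and linear systems.}
Our terminology for pairs is that of \cite{km98}. Boundaries are effective, divisors have rational
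coefficients, and resolutions are projective. Let $L$ be a $\Q$-Cartier divisor on a normal
projective variety $Y$. We view its sections as rational functions, and put
$$
R(Y,L)=\bigoplus_{n\ge 0}H^0(Y,\rddown{nL}),\qquad |L|_\Q=\{C\ge 0 \mid C\sim_\Q L\}.
$$
For a resolution $\phi\colon W\to Y$, pullback identifies $|L|_\Q$ with $|\phi^*L|_\Q$, and $L$ is
semi-ample if and only if $\phi^*L$ is. If $L$ is semi-ample, a \emph{general} $H\in|L|_\Q$ means
$\frac1n$ times a general member of a free system $|nL|$ with $n\ge 2$. Such an $H$ avoids any given
finite set of points, and by Bertini's theorem adding it to a given klt pair keeps the pair klt.

\textbf{Nef and big divisors.}
Let $M=g^*M_T$, where $g\colon Y\to T$ is a contraction and $M_T$ is nef and big. Kodaira's lemma
gives $N_T\ge 0$ with $M_T-N_T$ ample. Then $M_T-\epsilon N_T$ is ample for $0<\epsilon\le 1$. So
$N=g^*N_T$ is effective, and
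\begin{equation}\label{e-N}
M-\epsilon N \mbox{ is semi-ample for every rational } 0<\epsilon\le 1.
\end{equation}

\textbf{Fixed parts.}
We quote the following theorem.

\begin{thm}[{\cite[Corollary 1.1.2]{bchm}}]\label{t-fg}
For a projective klt pair $(Y,\Delta)$, the ring $R(Y,K_Y+\Delta)$ is finitely generated.
\end{thm}

Suppose that $L\sim_\Q c(K_Y+\Delta)$ for such a pair and a rational $c>0$, and that
$|L|_\Q\neq\emptyset$. Then on every sufficiently high resolution $\phi\colon W\to Y$ we have
\begin{equation}\label{e-dec}
\phi^*L=P+F,\quad P \mbox{ semi-ample},\quad 0\le F\le\phi^*C \mbox{ for all } C\in|L|_\Q.
\end{equation}
Indeed, take $n$ such that $nL$ is Cartier and $R(Y,nL)$ is generated in degree one, resolve the
base ideal of $|nL|$, and let $nF$ be the fixed divisor of $|n\phi^*L|$. We call $F$ the
\emph{fixed part} of $L$. By (\ref{e-dec}) it is the coefficientwise minimum of the divisors
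$\phi^*C$, and its pullback to a higher resolution is the fixed part there.

\textbf{Vanishing.}
We need this case of Koll\'ar's theorem.

\begin{thm}[{\cite[Corollary 10.15 and Theorem 10.19]{ko95}}]\label{t-van}
Let $h\colon W\to T$ be a surjective morphism of normal projective varieties with $W$ smooth, and let
$A$ be a Cartier divisor on $W$. Assume that $A\sim_\Q K_W+\Gamma+h^*S$, where $(W,\Gamma)$ is klt
and $S$ is a nef and big $\Q$-Cartier divisor on $T$. Then $H^i(T,h_*\x{O}_W(A))=0$ for all $i>0$.
\end{thm}

Recall also that for a coherent sheaf $\x{F}$ and a Cartier divisor $S$ on $T$, the function
$k\mapsto\chi(T,\x{F}(kS))$ on $\Z$ is a polynomial of degree at most $\dim T$
\cite[Chapter I, \S 1]{kl66}.

\section{Proof of Theorem \ref{t-main}}

As in \cite{bc}, the theorem is a special case of a statement in which the fibration $f$ plays no
role. The following is an effective form of \cite[Proposition 3.1]{bc}.

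\begin{prop}\label{p-aux}
Let $g\colon Y\to T$ be a contraction of normal projective varieties with $(Y,\Delta_Y)$ klt. Let
$M_Y=g^*M_T$, where $M_T$ is nef and big and $rM_T$ is Cartier for an integer $r>0$. Suppose that
$$
0\le D_Y\sim_\Q K_Y+\Delta_Y+bM_Y
$$
for a rational $b\ge 0$. Then some resolution $\phi\colon W\to Y$ carries a $\Q$-divisor $G$ with
these properties:

$\bullet$ $0\le G\le \phi^*D_Y$,

$\bullet$ $G+\alpha\phi^*M_Y$ is semi-ample for all $\alpha\ge\max\{0,\,r(\dim T+1)-b\}$,

$\bullet$ $R(W,lG)=R(Y,lD_Y)$ for all sufficiently divisible $l>0$.
\end{prop}

\begin{proof}
Replacing $M_T,b,\alpha$ by $rM_T,b/r,\alpha/r$, we may assume that $r=1$. Put
$$
L=K_Y+\Delta_Y,\qquad M=M_Y,\qquad d=\dim T,\qquad a=\max\{b,d+1\}.
$$
On a resolution $\phi\colon W\to Y$ we define $\Delta_W$ by $K_W+\Delta_W=\phi^*L$; its
coefficients are less than $1$. The parameters $s,t,u,\epsilon$ below are rational.\\

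\emph{Step 1.} We define the fixed parts $F_t$ and show that they decrease.
Take $N$ as in (\ref{e-N}) and let $t\ge b$. Then $|L+tM|_\Q\neq\emptyset$. For small $\epsilon>0$
and general $H\in|t(M-\epsilon N)|_\Q$, the pair $(Y,\Delta_Y+t\epsilon N+H)$ is klt, and its log
canonical divisor is $\Q$-linearly equivalent to $L+tM$. So on every sufficiently high resolution,
depending on $t$, (\ref{e-dec}) gives
$$
\phi^*(L+tM)=P_t+F_t.
$$
We claim that
\begin{equation}\label{e-mono}
F_t\le\phi^*C \qquad\mbox{whenever } s\le t \mbox{ and } C\in|L+sM|_\Q.
\end{equation}
Indeed, for $H\in|M-\epsilon N|_\Q$ the divisor $C+(t-s)(\epsilon N+H)$ belongs to $|L+tM|_\Q$. If
$H$ is general, then $\phi^*H$ has no component in common with $F_t$, so
$F_t\le\phi^*C+(t-s)\epsilon\phi^*N$. Now let $\epsilon\to 0$.

In particular, $F_t\le F_s$ for $b\le s\le t$ on any resolution where both are defined.\\

\emph{Step 2.} We attach a polynomial to each $t\ge a$.
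Fix an integer $m>0$ with $mL$ Cartier. Take any resolution $W$ on which $F_t$ is defined and
$\Supp\Delta_W\cup\Supp F_t$ has simple normal crossings. Put $\Theta_t=\Delta_W+(m-1)F_t$, and for
$k\in\Z$ put
$$
V(k)=H^0(Y,mL+kM),\qquad V_t(k)=H^0\big(W,\phi^*(mL+kM)-\rddown{\Theta_t}\big).
$$
Since $\phi_*\rddown{\Theta_t}\ge 0$, we have $V_t(k)\subseteq V(k)$. We claim:\\

(i) $V_t(k)=V(k)$ for $k\le mt$;

(ii) $\dim V_t(k)=p_t(k)$ for $k>(m-1)t$, where $p_t$ is a polynomial of degree at most $d$.\\

For (i), let $C\in|mL+kM|$. By (\ref{e-mono}) with $s=k/m$ we have $\phi^*C\ge mF_t$. Hence
$\Theta_t-\phi^*C\le\Delta_W$ has coefficients less than $1$. As $\phi^*C$ is integral, this means
$\phi^*C\ge\rddown{\Theta_t}$, as required.

For (ii), write $mL+kM=L+(m-1)(L+tM)+(k-(m-1)t)M$. This gives
$$
\phi^*(mL+kM)-\rddown{\Theta_t}=K_W+\{\Theta_t\}+(m-1)P_t+\big(k-(m-1)t\big)\phi^*M.
$$
The pair $(W,\{\Theta_t\}+H)$ is klt for general $H\in|(m-1)P_t|_\Q$, so Theorem \ref{t-van} applies
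to $h=g\phi$ when $k>(m-1)t$. Let $\x{F}=h_*\x{O}_W(m\phi^*L-\rddown{\Theta_t})$. By the projection
formula and the vanishing,
$$
\dim V_t(k)=h^0(T,\x{F}(kM_T))=\chi(T,\x{F}(kM_T)),
$$
which proves (ii).\\

\emph{Step 3.} We show that $F_u=F_a$ for every $u>a$.
Fix a resolution $W$ which is as in Step 2 for both $a$ and $u$. Let $m$ be so divisible that $ma$
and $mu$ are integers, $mL$ is Cartier, and $mP_u$ is Cartier and free. Apply Step 2 to $t=n/m$ for
each integer $n$ with $ma\le n\le mu$. Use $W$ for $t=a$ and $t=u$, and any suitable resolution for
the values in between. By (i) and (ii),
$$
p_{n/m}(k)=\dim V(k)\qquad\mbox{for all integers } k \mbox{ with } n-\frac nm<k\le n.
$$
If $ma\le n<mu$, then $\frac{n+1}{m}>\frac nm\ge d+1$. So the ranges for $n$ and for $n+1$ both
contain the $d+1$ integers $n-d,\dots,n$, and therefore $p_{n/m}=p_{(n+1)/m}$. It follows that
$p_a=p_u$, and
$$
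\dim V_a(mu)=p_a(mu)=p_u(mu)=\dim V(mu).
$$
Thus $V_a(mu)=V(mu)$, that is, every member of $|m\phi^*(L+uM)|$ is at least $\rddown{\Theta_a}$.
Applying this to $mF_u$ plus a general member of $|mP_u|$, we get
$$
mF_u\ge\rddown{\Delta_W+(m-1)F_a}.
$$
Since $W$ does not depend on $m$, we can divide by $m$ and let $m\to\infty$ to get $F_u\ge F_a$.
The opposite inequality was shown in Step 1.\\

\emph{Step 4.} Take a resolution $\phi\colon W\to Y$ on which $F_a$ is defined, and put
$$
G=\phi^*D_Y-F_a.
$$
Then $0\le G\le\phi^*D_Y$, by (\ref{e-mono}) with $s=b$ and because $F_a\ge 0$. Let $l>0$ be such
that $lD_Y$ and $lG$ are Cartier. If $n>0$ and $0\neq v\in H^0(Y,nlD_Y)$, then (\ref{e-mono})
applied to $C=D_Y+\frac1{nl}\divi(v)$ says that $v\in H^0(W,nlG)$. As $G\le\phi^*D_Y$, we obtain
$R(W,lG)=R(Y,lD_Y)$.

Finally, let $\alpha\ge a-b$ be rational. By Step 3, the pullback of
$$
G+\alpha\phi^*M\sim_\Q\phi^*\big(L+(b+\alpha)M\big)-F_a
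$$
to a sufficiently high resolution is $\Q$-linearly equivalent to $P_{b+\alpha}$. Hence
$G+\alpha\phi^*M$ is semi-ample. Real values of $\alpha$ follow by taking convex combinations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
The statement depends only on the $\Q$-linear equivalence class of $M_Y$. So we may assume that
$M_Y=g^*M_T$ and apply Proposition \ref{p-aux}.
\end{proof}

\section{Fujino-Gongyo conjecture}

Here it is enough to apply (\ref{e-dec}) once, to $-K_Z$. The choice of the boundary $B$ below is
taken from \cite{fg11} and \cite{bc}, and the construction of a klt boundary on $Z$ is Ambro's
\cite{am05}. The last paragraph adapts the classical argument that a nef and big divisor with
finitely generated section ring is semi-ample (see \cite[Theorem 2.3.15]{la04}).

\begin{proof}[Proof of Theorem \ref{t-FG}]
In the Stein factorisation $X\to Z'\to Z$, the first map is smooth and the second is \'etale
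\cite[Lemma 2.4]{fg11}. If $-K_{Z'}$ is semi-ample, then so is $-K_Z$, by taking norms of sections.
So we may assume that $f$ is a contraction.

Fix a closed point $z\in Z$. It suffices to find a member of $|-K_Z|_\Q$ which avoids $z$. Take
$m\ge 2$ with $|-mK_X|$ free, and let $D$ be a general member, possibly zero. It is smooth and
transversal to $f^{-1}(z)$, hence smooth over an open neighbourhood $U$ of $z$. With $B=\frac1mD$,
the pair $(X,B)$ is klt and $K_X+B\sim_\Q 0$. Take $L_Z=0$ and an Ambro model $\sigma\colon Y\to Z$,
and keep the notation of the Introduction.

Over $U$ we can compute $B_Y$ on $X'=X\times_ZY$. There $X'$ and $\tau^*D$ are smooth over $Y$, and
$B'=\tau^*B-f'^*K_{Y/Z}$. Hence $t_Q=1+\mult_QK_{Y/Z}$ for every prime divisor $Q$ meeting
$\sigma^{-1}U$. In other words,
\begin{equation}\label{e-U}
K_Y+B_Y=\sigma^*K_Z \quad\mbox{over } U.
\end{equation}

For $C\in|M_Y|_\Q$ put $\Gamma_C=B_Z+\sigma_*C\ge 0$. The divisor $K_Y+B_Y+C$ is a rational multiple
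of a principal divisor, so
$$
K_Y+B_Y+C=\sigma^*(K_Z+\Gamma_C)\qquad\mbox{and}\qquad\Gamma_C\in|-K_Z|_\Q.
$$
By (\ref{e-U}), we have $\sigma^*\Gamma_C=C$ over $U$.

Take $N$ as in (\ref{e-N}), and let $C=\epsilon N+H$ with $H\in|M_Y-\epsilon N|_\Q$ general. For
small $\epsilon>0$ the pair $(Y,\Delta_Y+C)$ is klt. Since $B_Y\le\Delta_Y$, the pair $(Z,\Gamma_C)$
is klt too, and so is $(Z,(1+\delta)\Gamma_C)$ for a small rational $\delta>0$. As
$K_Z+(1+\delta)\Gamma_C\sim_\Q-\delta K_Z$, we can apply (\ref{e-dec}) to $-K_Z$. We get a
resolution $\phi\colon W\to Y$ and a decomposition $\psi^*(-K_Z)=P+F$, where $\psi=\sigma\phi$.

Now keep $W$ and $F$ fixed, and let $\epsilon$ and $H$ vary. Over $U$ we have
$$
0\le F\le\psi^*\Gamma_C=\epsilon\phi^*N+\phi^*H.
$$
Taking $H$ general and letting $\epsilon\to 0$ shows that $F=0$ over $U$. Choose a point
$w\in\psi^{-1}(z)$ and a divisor $P'\in|P|_\Q$ avoiding $w$. Then $P'+F$ avoids $w$, and it equals
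$\psi^*\Gamma$ for some $\Gamma\in|-K_Z|_\Q$. This $\Gamma$ avoids $z$.
\end{proof}

\end{document}
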